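# A short proof of the Jahel–Zucker extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1\to H\to G\to K\to 1$ be a short exact sequence of Polish groups. Jahel and Zucker proved that if the universal minimal flows $M(H)$ and $M(K)$ are metrizable, then $M(G)$ is metrizable and its fibers over $M(K)$ are minimal $H$-flows. We give a short proof from Ellis's theorem on universal minimal flows and textbook topology. It applies one lemma on first countable universal minimal flows twice, first to $H$ and then to $G$. We also deduce the companion theorem on unique ergodicity.

## 1. Introduction

A *$G$-flow* is a nonempty compact Hausdorff space with a jointly continuous left action of the topological group $G$. It is *minimal* if every orbit is dense. A *$G$-map* is a continuous equivariant map. We write $M(G)$ for the universal minimal flow, and call $G$ *uniquely ergodic* if $M(G)$ carries exactly one invariant regular Borel probability measure.

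We prove the two main theorems of Jahel and Zucker [JZ, Theorems 1.1 and 1.2].

**Theorem A.** *Let $G$ be a metrizable group, $H$ a closed normal subgroup, and $K=G/H$. Suppose that $M(H)$ and $M(K)$ are metrizable. Then $M(G)$ is metrizable. Moreover, for every $G$-map $\pi\colon M(G)\to M(K)$, every fiber of $\pi$ is a minimal $H$-flow.*

**Theorem B.** *If in addition $H$ and $K$ are uniquely ergodic, then so is $G$.*

Here $G$ acts on $M(K)$ through the quotient homomorphism. In [JZ] the groups are Polish. Our proof uses neither separability nor completeness.

### Earlier proofs

The proof of Theorem A in [JZ] rests on three tools:

1. the structure theorem of Ben Yaacov–Melleray–Tsankov [BMT] and Melleray–Nguyen Van Thé–Tsankov [MNT], which says that a metrizable $M(H)$ is the completion of $H/H^*$ for an extremely amenable, co-precompact subgroup $H^*$;
2. the semigroup structure of the Samuel compactification of $H$, and its action on flows;
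3. the theorem that a non-metrizable $M(G)$ has cardinality $2^{\mathfrak c}$ [Z1, Proposition 2.7.5].

The first tool can be traded for the topometric theory of [BMT, §2] and [Z2, §4]. A second proof in [JZ] uses a Ramsey-theoretic characterization of metrizability and a transfinite induction. It does not give the statement about fibers.

Basso and Zucker [BZ1] later showed that extensions preserve the class of CAP groups, those for which the union of the minimal subflows of any flow is closed. They study this class through a theory of topo-uniform spaces. To recover the metrizability statement from their result, one also needs both directions of the theorem that a Polish group is CAP exactly when its universal minimal flow is metrizable. In [BZ2] they prove an extension theorem for a still larger class of groups.

### What is new

The contribution of this note is the proof, which needs none of these tools. There are three simplifications.

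- The only consequence of the metrizability of $M(H)$ needed to analyze the fibers is Lemma 2(a). We derive it directly from Ellis's theorem, without a Samuel compactification or an auxiliary metric on $M(H)$.
- A single finite subcover then shows that the minimal $H$-subflows of $M(G)$ are the classes of a closed equivalence relation. This replaces all of [JZ, §3].
- No separate criterion for metrizability is needed. Lemma 2 assumes only first countability, and that property passes immediately from the base and the fibers to the total space. So the same lemma finishes the proof.

Several ideas are borrowed. The plan of collapsing the minimal $H$-subflows to points is from [JZ]. Lemma 1 is the known fact that $M(G)$ is maximally highly proximal ([AG], [Z2, §3]), an equivariant analogue of Gleason's theorem that projective compact spaces are extremally disconnected [G]. Lemma 2 is an intrinsic counterpart of [BMT, Theorem 2.3] and uses the same classical even/odd argument. The relations $R_U$ below are variants of the entourages in [BZ1, §4]. Points of first countability in $M(G)$ are also studied in [BZ2]. Both lemmas are proved in full here.

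## 2. Preliminaries

The only dynamical result we quote is the one that defines $M(G)$.

**Ellis's theorem** ([E]; see also [U]). *Every topological group $G$ has a minimal flow $M(G)$ that admits a $G$-map onto every minimal $G$-flow. Every $G$-map $M(G)\to M(G)$ is bijective.*

Every flow contains a minimal subflow by Zorn's lemma, so $M(G)$ maps into every $G$-flow. We use the following consequence.

**(S)** *Every $G$-map $q\colon Z\to M(G)$ from a $G$-flow has a section, that is, a $G$-map $s\colon M(G)\to Z$ with $qs=\mathrm{id}$. If $Z$ is minimal, then $q$ is bijective.*

Indeed, take any $G$-map $t\colon M(G)\to Z$ and put $s=t(qt)^{-1}$. If $Z$ is minimal, then $s$ is onto, so $q$ is its inverse.

The letters $U,V$ always denote open neighborhoods of the identity $e$ of the acting group. For a flow $X$, define

$$R_U(X)=\overline{\{(x,ux):x\in X,\ u\in U\}}\subseteq X\times X .$$

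An open rectangle $A\times B$ misses $R_U(X)$ exactly when $UA\cap B=\emptyset$. Write $R_U[x]=\{y:(x,y)\in R_U(X)\}$. We need two properties.

**(R1)** *If $\varphi\colon X\to Y$ is a map of flows, then $\varphi\times\varphi$ sends $R_U(X)$ into $R_U(Y)$.*

**(R2)** *Every neighborhood $W$ of a point $x\in X$ contains $R_U[x]$ for some $U$.*

The first is immediate. For the second, regularity of $X$ and continuity of the action give $U$ and an open $A\ni x$ with $\overline{UA}\subseteq W$, and we have $R_U[x]\subseteq\overline{UA}$.

## 3. First countable universal minimal flows

In this section $G$ is any metrizable group and $M=M(G)$.

**Lemma 1.** *If $A,B\subseteq M$ are open and $UA\cap B=\emptyset$ for some $U$, then $\overline A\cap\overline B=\emptyset$.*

*Proof.* Take a compatible right-invariant metric $d$ on $G$ (Birkhoff–Kakutani), scaled so that $d(g,e)<1$ implies $g\in U$. Let $L$ be the compact space of $1$-Lipschitz functions $G\to[0,1]$, with the topology of pointwise convergence. It is a $G$-flow under $(g\xi)(h)=\xi(hg)$, since

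$$|\xi(hg)-\xi_0(hg_0)|\le d(hg,hg_0)+|\xi(hg_0)-\xi_0(hg_0)| .$$

For $x\in M$ put

$$\theta(x)=\inf\big(\{1\}\cup\{d(g,e):x\in gA\}\big).$$

Then $\theta=0$ on $A$ and $\theta=1$ on $B$. Right invariance gives $d(gh^{-1}k,e)\le d(g,h)+d(k,e)$, and hence $|\theta(gx)-\theta(hx)|\le d(g,h)$. So $\xi_x(g)=\theta(gx)$ defines an equivariant, possibly discontinuous, map $x\mapsto\xi_x$ from $M$ to $L$.

The closure $Z\subseteq M\times L$ of its graph is a $G$-flow. Since $A$ and $B$ are open, every $(x,\xi)\in Z$ satisfies $\xi(e)=0$ if $x\in A$, and $\xi(e)=1$ if $x\in B$. By (S), the projection $Z\to M$ has a continuous section $x\mapsto(x,\sigma_x)$. The continuous function $x\mapsto\sigma_x(e)$ is $0$ on $A$ and $1$ on $B$. ∎

**Lemma 2.** *Suppose that $M$ is first countable. Then:*

*(a) for every $U$, the set $R_U(M)$ is a neighborhood of the diagonal in $M\times M$;*

*(b) $M$ is metrizable.*

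*Proof.* (a) Suppose that $(p,p)$ is not interior to $R_U(M)$. Choose a symmetric $V$ with $V^3\subseteq U$. We first show:

$$\text{every open } O\ni p \text{ contains a nonempty open } A \text{ with } p\notin\overline{VA}. \tag{1}$$

Indeed, $O\times O$ contains a nonempty open rectangle $A\times B$ missing the closed set $R_U(M)$. Then $UA\cap B=\emptyset$, so $V(VA)\cap VB=\emptyset$. By Lemma 1, the sets $\overline{VA}$ and $\overline{VB}$ are disjoint, so one of them omits $p$. This proves (1).

Let $(O_n)$ be a decreasing base of open neighborhoods of $p$. Using (1), choose recursively nonempty open sets

$$A_n\subseteq O_n\setminus\bigcup_{i<n}\overline{VA_i}\qquad\text{with}\qquad p\notin\overline{VA_n}.$$

Since $V$ is symmetric, $VA_i\cap A_j=\emptyset$ whenever $i\ne j$. By Lemma 1, the open sets $\bigcup_n A_{2n}$ and $\bigcup_n A_{2n+1}$ have disjoint closures. But both closures contain $p$, a contradiction.

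(b) Let $(U_n)$ be a base at $e$. By (a) and compactness, for each $n$ there is a finite cover of $M$ by open sets $O$ with $O\times O\subseteq R_{U_n}(M)$. If such an $O$ contains $x$, then $O\subseteq R_{U_n}[x]$. By (R2), these covers together form a countable base of $M$. Urysohn's metrization theorem applies. ∎

## 4. Proof of Theorem A

Put $X=M(G)$ and $N=M(H)$. Define

$$E=\overline{\bigcup\{Z\times Z: Z\text{ is a minimal $H$-subflow of }X\}}\subseteq X\times X .$$

This relation is closed, symmetric and invariant under $H\times H$. Since $H$ is normal, $\overline{Hgx}=g\overline{Hx}$ for all $g\in G$ and $x\in X$. So $G$ permutes the minimal $H$-subflows, and $E$ is invariant under the diagonal action of $G$.

**Step 1: $(x,y)\in E$ if and only if $x\in\overline{Hy}$.**

The set $\{y:(y,y)\in E\}$ is nonempty, closed and $G$-invariant, so it equals $X$. As $E$ is closed and $(H\times H)$-invariant, it follows that $\overline{Hy}\times\{y\}\subseteq E$ for all $y$.

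For the converse, regard $X$ as an $H$-flow and fix an open identity neighborhood $U$ in $H$. By Lemma 2(a) applied to $H$, and because every orbit in $N$ is dense, the open sets

$$\{(p,q):(p,hq)\in\operatorname{int}R_U(N)\},\qquad h\in H,$$

cover $N\times N$. Choose a finite set $F\subseteq H$ that indexes a subcover. Every minimal $H$-subflow $Z$ of $X$ is the image of $N$ under an $H$-map. Hence, by (R1), $Z\times Z$ is contained in

$$\bigcup_{h\in F}\{(x,y):(x,hy)\in R_U(X)\}.$$

This set is closed and does not depend on $Z$, so it contains $E$.

Thus, if $(x,y)\in E$, the orbit $Hy$ meets $R_U[x]$ for every $U$. By (R2), $x\in\overline{Hy}$.

**Step 2: the fibers of $\pi$ are minimal $H$-flows.**

By Step 1, the symmetric relation $E$ is also reflexive and transitive. Each class is the $H$-orbit closure of each of its points, so it is a minimal $H$-flow.

Since $E$ is a closed $G$-invariant equivalence relation, $X/E$ is a minimal $G$-flow. The subgroup $H$ acts trivially on it and $G\to K$ is open, so $X/E$ is a minimal $K$-flow.

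The map $\pi$ is constant on $H$-orbit closures, so it induces a $K$-map $X/E\to M(K)$. By (S), this map is bijective. The fibers of $\pi$ are therefore exactly the $E$-classes.

**Step 3: $X$ is metrizable.**

Let $x\in X$, and let $Z$ be the fiber containing $x$. Since $M(K)$ is metrizable, $Z$ is a $G_\delta$ subset of $X$. By Step 2, $Z$ is a Hausdorff continuous image of the compact metrizable space $N$, so it is metrizable. Hence $\{x\}$ is $G_\delta$ in $Z$, and therefore in $X$.

A $G_\delta$ point of a compact Hausdorff space has a countable neighborhood base. So $X$ is first countable, and Lemma 2(b) applied to $G$ shows that $X$ is metrizable. ∎

## 5. Proof of Theorem B

Keep $X$ and $N$ as above, put $Y=M(K)$, and fix a $G$-map $\pi\colon X\to Y$. For a flow $Z$, let $P(Z)$ be the compact convex flow of regular Borel probability measures on $Z$, with the weak* topology. Let $m$ be the unique $H$-invariant element of $P(N)$.

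We first prove the known fact (see [AKL]) that every minimal $H$-flow $Z$ has exactly one invariant probability measure. Take an $H$-map $\varphi$ from $N$ onto $Z$. Then $\varphi_*m$ is invariant. If $\lambda\in P(Z)$ is any invariant measure, then

$$Q=\{\rho\in P(N):\varphi_*\rho=\lambda\}$$

is compact, convex and $H$-invariant, and it is nonempty because $\varphi$ is onto. Take an $H$-map $\psi\colon N\to Q$. The barycenter $\int\psi(p)\,dm(p)\in Q$ is $H$-invariant, so it equals $m$. Thus $\lambda=\varphi_*m$.

Let $P_H(X)$ be the compact convex set of $H$-invariant elements of $P(X)$. By Theorem A and the preceding paragraph, for each $y\in Y$ there is exactly one $\mu_y\in P_H(X)$ with $\pi_*\mu_y=\delta_y$. The map $y\mapsto\mu_y$ has closed graph, so it is continuous. Hence

$$J\nu=\int\mu_y\,d\nu(y)$$

defines a continuous affine map $J\colon P(Y)\to P_H(X)$ with $\pi_*J=\mathrm{id}$.

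An extreme point $\mu$ of $P_H(X)$ gives measure $0$ or $1$ to every $H$-invariant Borel set, and in particular to the preimage of every Borel subset of $Y$. So $\pi_*\mu=\delta_y$ for some $y$, and $\mu=\mu_y=J\pi_*\mu$. By the Krein–Milman theorem, $J\pi_*=\mathrm{id}$ on all of $P_H(X)$.

Thus $\pi_*\colon P_H(X)\to P(Y)$ is a bijection. The group $G$ preserves $P_H(X)$ because $H$ is normal, and $\pi_*$ is $G$-equivariant. So $\pi_*$ restricts to a bijection between the $G$-invariant probability measures on $M(G)$ and the $K$-invariant probability measures on $M(K)$. By hypothesis there is exactly one of the latter. ∎
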